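\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Wr}{\operatorname{Wr}}

\title[The Glass--Pries Branch Point Problem]
{A Solution of the Glass--Pries Branch Point Problem\\
for Hyperelliptic Curves in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We answer a question of Glass and Pries, who asked whether a hyperelliptic
curve in odd characteristic $p$ can be made ordinary by moving a single
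branch point. For curves of genus $g$ and a prescribed branch point, this
is always possible if and only if $p\ge2g-1$. For every $g>p$ there are
curves for which no choice of branch point succeeds.

More generally, we compute the $a$-number of the curve obtained by moving
any set of branch points into general position. Moving $r$ prescribed
points always suffices exactly when $2g\le r(p+1)$. We also express the
Hasse--Witt determinant, as a function of one branch point, as a Wronskian
and find the multiplicities of its zeros. It follows that a general family
with one moving branch point has exactly $g(p-1)/2$ non-ordinary members,
as Glass and Pries expected.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{The Glass--Pries problem}
A general hyperelliptic curve in odd characteristic is ordinary. The problem
considered here is how many branch points must be general for this to hold,
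when the other branch points are arbitrary.

Let $k$ be an algebraically closed field of odd characteristic $p$, and let
$g\ge1$. For a set $B\subset\PP^1(k)$ of $2g+2$ points, let $C_B$ be the
double cover of $\PP^1$ branched at $B$. We call it a hyperelliptic curve of
genus $g$, also when $g=1$. A differential on a curve $C$ is \emph{exact} if
it is the differential of a rational function. The \emph{$a$-number} $a(C)$
is the dimension of the space of exact holomorphic differentials, and $C$ is
\emph{ordinary} if $a(C)=0$.

For a subset $S\subset B$ with $r\ge1$ elements, put
\[
 a(B,S)=\min_{S'}a\bigl(C_{(B\setminus S)\cup S'}\bigr),
\]
where $S'$ runs over the sets of $r$ points disjoint from $B\setminus S$.
By semicontinuity, the minimum is attained for general $S'$. Thus $a(B,S)=0$
means that $C_B$ can be made ordinary by moving the points of $S$.

Glass and Pries asked whether every hyperelliptic curve can be made ordinary
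by moving one branch point \cite[Question~5.7]{GPq}. In their more precise
formulation, $2g+1$ arbitrary points are fixed, and one asks for a last
branch point that makes the curve ordinary.

\begin{theorem}[Moving branch points]\label{thm:main}
Let $g\ge1$ and $1\le r\le2g+2$.
\begin{enumerate}
\item[(a)] One has $a(B,S)=0$ for all $S\subset B$ with $|B|=2g+2$ and
$|S|=r$ if and only if
\[
 2g\le r(p+1).
\]
\item[(b)] If $g>rp$, there is a set $B$ of $2g+2$ points such that
$a(B,S)>0$ for every $S\subset B$ with $|S|=r$.
\end{enumerate}
In particular, every set of $2g+1$ points of $\PP^1(k)$ lies in the branch
locus of an ordinary hyperelliptic curve of genus $g$ if and only if
$p\ge2g-1$.
\end{theorem}

The positive part comes from a formula for $a(B,S)$ in terms of the original
curve. Write $P_b$ for the point of $C_B$ above $b\in B$.

\begin{theorem}[The generic $a$-number]\label{thm:generic}
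The number $a(B,S)$ is the dimension of the space of exact holomorphic
differentials on $C_B$ that vanish to order at least $p+1$ at $P_b$ for every
$b\in S$.
\end{theorem}

Our third result counts the exceptional positions of one moving point.

\begin{theorem}[The number of non-ordinary members]\label{thm:count}
For $(\lambda_1,\dots,\lambda_{2g})$ in a dense open subset of $k^{2g}$, there
are exactly $g(p-1)/2$ elements
$\mu\in k\setminus\{\lambda_1,\dots,\lambda_{2g}\}$ for which the curve
\[
 y^2=(x-\mu)\prod_{i=1}^{2g}(x-\lambda_i)
\]
is not ordinary.
\end{theorem}

The question of Glass and Pries can also be read as allowing the moving point
to be chosen. Theorem~\ref{thm:main}(b) shows that the answer is then still
negative in every odd characteristic. In this reading the answer is positive
for $g\le(p+1)/2$, and also for $g\le\min(p,16)$ by
Proposition~\ref{prop:choice}. So for $p\le13$ it is positive exactly when
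$g\le p$. For $p\ge17$ we do not decide whether a suitable point can always be
chosen in the remaining genera $g\le p$.

\subsection{Earlier work and contribution of this paper}
In genus one, the family with one moving branch point is the Legendre family.
Its Hasse invariant is Deuring's polynomial of degree $(p-1)/2$, and Igusa
deduced from the hypergeometric differential equation that the roots are simple
\cite{Igusa}. In higher genus this polynomial is replaced by the determinant
of the Cartier--Manin matrix; see Yui \cite{Yui}.

Glass and Pries determined the dimensions of the $p$-rank strata of the
hyperelliptic locus \cite[\S2]{GP}. They also proved that, for general
$\lambda_1,\dots,\lambda_{2g}$, the determinant has degree $g(p-1)/2$ in the
last branch point and has at least $(p-1)/2$ distinct roots. They expected all
its roots to be distinct \cite[\S4]{GP}; this is Theorem~\ref{thm:count}.

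Their question about arbitrary fixed branch points comes from the 2004 Leiden
workshop on automorphisms of curves. It was motivated by a construction of
hyperelliptic curves with $p$-rank $g-2$ and $a$-number one. Pries later
obtained such curves by degeneration \cite{Pries}, and Achter and Pries
developed that method for all hyperelliptic $p$-rank strata \cite{AP}. These
arguments move in the full moduli space and do not keep prescribed branch
points fixed. Cavalieri and Pries count non-ordinary curves with multiplicity
in one-dimensional families whose generic member is ordinary \cite{CP}.
Varchenko relates the entries of the Cartier--Manin matrix to differential
equations in the branch points \cite{Varchenko}. We know of no earlier answer
to the question.

Two ideas in the proof are classical. One is Igusa's differentiation with
respect to the parameter, which in general expresses the horizontality of the
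conjugate filtration \cite{Katz}. The other is the alternating pairing on
locally exact differentials; see Raynaud \cite[\S4]{Raynaud}. We combine them
to show that an exact holomorphic differential on the generic member vanishes
to order at least $p+1$ at each moving Weierstrass point. The other new points
are the construction that proves sharpness for all $p$, $g$ and $r$, and the
multiplicity formula of Theorem~\ref{thm:mult}. That formula is analogous to
Ogus's description of the order of vanishing of the Hasse invariant of a
Calabi--Yau family \cite{Ogus}.

\subsection{Plan of the proof}
Section~\ref{sec:cartier} translates exactness into a linear condition on
polynomials. Its main result, Lemma~\ref{lem:orders}, says that two polynomials
of bounded degree satisfying this condition cannot have vanishing orders with
sum $p-2$ at a point away from the fixed branch points. At a moving point,
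differentiation in the parameter lowers any order between $1$ and $p-1$ by one.
These two facts give Theorem~\ref{thm:generic} in Section~\ref{sec:generic}.

For the negative results we need curves carrying an exact differential with
zeros of high order. Section~\ref{sec:construction} constructs them from a
supersingular elliptic curve by inserting clusters of $p$ branch points and of
two branch points. Section~\ref{sec:wronskian} treats multiplicities.
Section~\ref{sec:covers} extends the positive result, for large $p$, to covers
of any degree and any base curve.
\[
\begin{array}{l|c}
\text{situation}&\text{section}\\ \hline
\text{the generic member, for all }g\text{ and }r&\ref{sec:generic}\\
\text{non-ordinary families for }2g>r(p+1)&\ref{sec:construction}\\
\text{special members, for }r=1&\ref{sec:wronskian}\\
\text{covers of degree }n&\ref{sec:covers}
\end{array}
\]
Theorem~\ref{thm:main} is assembled in Section~\ref{sec:completion}.
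Appendix~\ref{app:wronskian} contains the facts about Wronskians that we use.

\section{The Cartier operator and vanishing orders}\label{sec:cartier}
\subsection{Derivatives of polynomials}
Throughout the paper,
\[
 h=(p-1)/2.
\]
Let $L$ be a field of characteristic $p$. Write $L[x]_{<n}$ for the space of
polynomials of degree less than $n$; it is zero for $n\le0$. Put
$\partial=d/dx$, and define an $L$-linear map
\[
 U:L[x]\longrightarrow L[X],\qquad
 U\Bigl(\sum_nc_nx^n\Bigr)=\sum_{j\ge1}c_{jp-1}X^{j-1}.
\]
It maps $L[x]_{<n}$ into $L[X]_{<\lfloor n/p\rfloor}$, and
\begin{equation}\label{eq:U}
 U\bigl(A(x^p)G\bigr)=A(X)U(G),\qquad
 \partial^{p-1}G=-U(G)(x^p).
\end{equation}
By termwise integration, a nonzero $G$ satisfies $U(G)=0$ if and only if it is
the derivative of a polynomial of degree $\deg G+1$. This condition is
invariant under translation of $x$. The second identity in \eqref{eq:U} shows
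that
\begin{equation}\label{eq:order-p-1}
 \ord_bG=p-1\quad\Longrightarrow\quad U(G)(b^p)\ne0.
\end{equation}

For nonzero $f\in L[x]$, put
\[
 E_n(f)=\{w\in L[x]_{<n}:U(wf^h)=0\}.
\]
The formation of this space commutes with extension of $L$. Let $T$ be monic
of degree $r$. Directly from the definition,
\begin{equation}\label{eq:up}
 u\in E_n(fT)\quad\Longleftrightarrow\quad T^hu\in E_{n+rh}(f).
\end{equation}
Since $T^{2h+1}=T^p$ is a polynomial in $x^p$, equation~\eqref{eq:U} also gives
\begin{equation}\label{eq:down}
 T^{h+1}w\in E_n(fT)\quad\Longleftrightarrow\quad w\in E_{n-r(h+1)}(f).
\end{equation}

\subsection{Exact differentials on hyperelliptic curves}
Let $F\in L[x]$ be separable of degree $2g+1$ or $2g+2$, and let $C$ be the
smooth projective curve $y^2=F(x)$. Its holomorphic differentials are
\[
 u\,\frac{dx}y=\frac{uF^h}{y^p}\,dx\qquad(u\in L[x]_{<g}).
\]
On the function field of $C$ one has $\partial^p=0$, so this differential is
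exact if and only if $U(uF^h)=0$. Thus
\begin{equation}\label{eq:a-number}
 a(C)=\dim E_g(F).
\end{equation}
At the point above a root $b$ of $F$, the order of $u\,dx/y$ is $2\ord_bu$.

For any $F$ of degree at most $2g+2$, the space $E_g(F)$ is the kernel of
\[
 M_F:L[x]_{<g}\longrightarrow L[X]_{<g},\qquad u\longmapsto U(uF^h).
\]
In the monomial bases, the matrix of $M_F$ is $(c_{ip-j})_{1\le i,j\le g}$,
where $F^h=\sum c_nx^n$. This is the matrix used in \cite{Yui,GP}. We call
$\det M_F$ the \emph{Hasse--Witt determinant}.

\subsection{A restriction on pairs of vanishing orders}
The function $\beta$ in the next proof is a coordinate expression for the
pairing on locally exact differentials.

\begin{lemma}[Complementary orders do not occur]\label{lem:orders}
Let $f\in L[x]$ be separable of degree $d\ge2g$, and let $b\in L$ satisfy
$f(b)\ne0$. For nonzero $w_1,w_2\in E_{g+h}(f)$,
\[
 \ord_bw_1+\ord_bw_2\ne p-2.
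\]
\end{lemma}
\begin{proof}
We may assume that $L$ is algebraically closed. Choose a polynomial $G$ with
$G'=w_1f^h$ and $\deg G=\deg(w_1f^h)+1$, and put
\[
 \beta=\partial^{p-1}\left(\frac{Gw_2}{f^{h+1}}\right)\in L(x).
\]
Adding a constant to $G$ does not change $\beta$, because
\[
 \partial^{p-1}\left(\frac{w_2}{f^{h+1}}\right)
 =\frac{\partial^{p-1}(w_2f^h)}{f^p}=0.
\]

Let $c$ be a root of $f$. Since $G'$ vanishes to order at least $h$ at $c$ and
$h<p$, the polynomial $G-G(c)$ vanishes there to order at least $h+1$. The root
$c$ is simple, so $\beta$ is regular at $c$. Hence $\beta$ is a polynomial. On
the other hand, the degree of the rational function $Gw_2/f^{h+1}$ is at most
\[
 2(g+h-1)+1-d\le p-2.
\]
Each differentiation lowers the degree by at least one, so $\beta$ vanishes at
infinity. Therefore $\beta=0$.

Suppose that $m_i=\ord_bw_i$ satisfy $m_1+m_2=p-2$. Then $m_1+1<p$, and
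$G-G(b)$ has order exactly $m_1+1$ at $b$. Consequently $(G-G(b))w_2/f^{h+1}$
has order exactly $p-1$ there. Its $(p-1)$st derivative does not vanish at $b$,
contrary to $\beta=0$.
\end{proof}

\section{Moving branch points: the generic member}\label{sec:generic}

\begin{lemma}[Orders at a moving point]\label{lem:moving}
Let $f\in L[x]$ be separable of degree at least $2g$, and let $t$ be an
indeterminate over $L$. If $w\in E_{g+h}(f)\otimes_LL(t)$ vanishes to order at
least $h$ at $x=t$, then it vanishes there to order at least $p$.
\end{lemma}
\begin{proof}
The derivation $\partial_t$ of $L(t)$, applied to coefficients, preserves
$E_{g+h}(f)\otimes_LL(t)$. If $w=(x-t)^nv$ with $v(t)\ne0$ and $0<n<p$, then
\[
 \partial_tw=-n(x-t)^{n-1}v+(x-t)^n\partial_tv
\]
has order exactly $n-1$ at $x=t$. Thus an element of order $n$ with $h\le n<p$
would produce elements of orders $h$ and $h-1$. These orders have sum $p-2$.
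This contradicts Lemma~\ref{lem:orders} over the field $L(t)$, with $b=t$.
\end{proof}

\begin{proposition}[The generic kernel]\label{prop:kernel}
Let $f\in k[x]$ be separable, and let $r\ge1$ satisfy
$\deg f+r\in\{2g+1,2g+2\}$. Let $t_1,\dots,t_r$ be indeterminates, and put
$T=\prod_i(x-t_i)$. Then
\[
 E_g(fT)=T^{h+1}\bigl(E_{g-r(h+1)}(f)\otimes_kk(t_1,\dots,t_r)\bigr).
\]
\end{proposition}
\begin{proof}
Let $u\in E_g(fT)$ and fix $i$. The polynomial $f_i=fT/(x-t_i)$ is separable of
degree at least $2g$ over $L=k(t_j:j\ne i)$. By \eqref{eq:up},
\[
 (x-t_i)^hu\in E_{g+h}(f_i)\otimes_LL(t_i).
\]
Lemma~\ref{lem:moving} shows that $(x-t_i)^{h+1}$ divides $u$. This holds for
all $i$, so $T^{h+1}$ divides $u$. The assertion now follows from
\eqref{eq:down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Choose a coordinate such that $\infty\notin B$, and put
\[
 f=\prod_{b\in B\setminus S}(x-b),\qquad T_0=\prod_{b\in S}(x-b).
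\]
By \eqref{eq:a-number} and Proposition~\ref{prop:kernel},
\begin{equation}\label{eq:generic}
 a(B,S)=\dim E_{g-r(h+1)}(f).
\end{equation}
By \eqref{eq:down}, this is the dimension of the subspace of $E_g(fT_0)$
consisting of multiples of $T_0^{h+1}$. A polynomial $u$ is such a multiple
exactly when $u\,dx/y$ vanishes to order at least $2(h+1)=p+1$ at each $P_b$
with $b\in S$.
\end{proof}

\section{Large genus: construction of non-ordinary families}
\label{sec:construction}
Let $r,m\ge0$. A \emph{pair of type $(r,m)$} is a pair $(f,w)$ of coprime monic
polynomials over $k$ such that $f$ is separable and
\[
 \deg f=rp+2m+4,\qquad\deg w=m,\qquad U(wf^h)=0.
\]
For polynomials of these degrees,
\begin{equation}\label{eq:degree}
 \deg(wf^h)=p(rh+m+2)-2,
\end{equation}
so the last condition consists of $rh+m+1$ equations. A translate of a pair is
a pair of the same type.

\begin{theorem}[Existence of pairs]\label{thm:pairs}
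For all $r,m\ge0$ there is a pair of type $(r,m)$.
\end{theorem}

\subsection{Smoothness of the exactness equations}

\begin{lemma}[Surjectivity with a degree bound]\label{lem:surjective}
Let $f\in k[x]$ be separable of degree $d\ge1$, and let $n\ge d-1$. Put
$N=\lfloor(n+(h-1)d)/p\rfloor$. The map
\[
 k[x]_{<n}\longrightarrow k[X]_{<N},\qquad Q\longmapsto U(Qf^{h-1})
\]
is surjective.
\end{lemma}
\begin{proof}
By \eqref{eq:U}, the set $U(k[x]f^{h-1})$ is an ideal of $k[X]$. At any $b\in k$
the order of $f^{h-1}$ is less than $p$, so some multiple of $f^{h-1}$ has order
exactly $p-1$. By \eqref{eq:order-p-1}, the ideal has no common zero. It is
therefore $k[X]$.

Given $A\in k[X]_{<N}$, choose $Q$ of least degree with $U(Qf^{h-1})=A$. Suppose
that $s=\deg Q\ge n$, and put $e=s+(h-1)d+1$. If $p\mid e$, the leading term of
$Qf^{h-1}$ contributes to $A$, and $\deg A=e/p-1\ge N$. This is impossible. If
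$p\nmid e$, the polynomial $x^{s-d+1}f^h$ has degree $e$, and its derivative is
$Q_1f^{h-1}$ with $\deg Q_1=s$. Since $U(Q_1f^{h-1})=0$, subtracting a multiple
of $Q_1$ from $Q$ contradicts minimality.
\end{proof}

\begin{corollary}[Surjectivity of the differential]\label{cor:submersion}
Let $f,w$ be coprime monic polynomials of degrees $d\ge1$ and $m$. Assume that
$f$ is separable and $p\nmid m+hd+1$. Put $N=\lfloor(m+hd)/p\rfloor$. The
morphism
\[
 (\varphi,v)\longmapsto U(v\varphi^h)\in k[X]_{<N},
\]
defined on pairs of monic polynomials of degrees $d$ and $m$, has surjective
differential at $(f,w)$.
\end{corollary}
\begin{proof}
The condition on $m+hd+1$ ensures that the values lie in $k[X]_{<N}$. The
differential is
\[
 (\dot\varphi,\dot v)\longmapsto
 U\bigl((\dot vf+hw\dot\varphi)f^{h-1}\bigr)
 \qquad(\deg\dot\varphi<d,\ \deg\dot v<m).
\]
As $f$ and $w$ are coprime, $\dot vf+hw\dot\varphi$ runs over all of
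$k[x]_{<d+m}$. Apply Lemma~\ref{lem:surjective} with $n=d+m$.
\end{proof}

We shall use this in the following way. Suppose that a system of polynomial
equations depends on a parameter $\varepsilon$ and has a solution with
$\varepsilon=0$ at which its differential in the other variables is surjective.
The solution scheme is then smooth over the $\varepsilon$-line at that point.
Smooth morphisms are open, so every neighborhood of the point contains a
solution over $k$ with $\varepsilon\ne0$.

\subsection{Insertion of branch points}

\begin{lemma}[Insertion of $p$ branch points]\label{lem:insert-p}
If there is a pair of type $(r,0)$, there is one of type $(r+1,0)$.
\end{lemma}
\begin{proof}
Let $(f,1)$ have type $(r,0)$. After a translation, $f(0)\ne0$. Put $d=rp+4$,
$N=rh+1$ and $\tau_0=x^p-x$. The polynomial $\tau_0$ is separable, and
$U(\tau_0^h)=0$ because $\tau_0^h$ is the derivative of $-\tau_0^{h+1}/(h+1)$.

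Let $\varphi$ and $\tau$ be monic polynomials of degrees $d$ and $p$ with
variable coefficients, and put
\[
 F(x)=\varphi(x)\,\varepsilon^p\tau(x/\varepsilon),\qquad
 U(F^h)=\sum_{j=0}^{N+h-1}R_jX^j.
\]
The $R_j$ are polynomials in $\varepsilon$ and in the coefficients of $\varphi$
and $\tau$. Since
$F(\varepsilon x)^h=\varepsilon^{ph}\varphi(\varepsilon x)^h\tau(x)^h$, we have
\[
 R_j=\varepsilon^{p(h-j-1)+1}\widetilde R_j\qquad(0\le j<h),
\]
where $\widetilde R_j$ is the coefficient of $x^{jp+p-1}$ in
$\varphi(\varepsilon x)^h\tau(x)^h$. Consider the system
\begin{equation}\label{eq:system}
 \widetilde R_j=0\quad(0\le j<h),\qquad R_j=0\quad(h\le j<N+h).
\end{equation}
It implies $U(F^h)=0$.

At $\varepsilon=0$ one has $F=x^p\varphi$ and $U(F^h)=X^hU(\varphi^h)$. The two
groups of equations in \eqref{eq:system} become
\[
 \varphi(0)^hU(\tau^h)=0,\qquad U(\varphi^h)=0.
\]
They hold at $(\varphi,\tau)=(f,\tau_0)$. At this point the differential is
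block diagonal, and both blocks are surjective by
Corollary~\ref{cor:submersion}, applied to $(\tau_0,1)$ and to $(f,1)$.

In a neighborhood of $(f,\tau_0,0)$, the polynomials $\varphi$ and $\tau$ are
separable, and $\varphi$ is coprime to $\varepsilon^p\tau(x/\varepsilon)$.
Choose a solution of \eqref{eq:system} in this neighborhood with
$\varepsilon\ne0$. Then $F$ is monic and separable of degree $d+p$, and $(F,1)$
has type $(r+1,0)$.
\end{proof}

\begin{lemma}[Insertion of two branch points]\label{lem:insert-2}
If there is a pair of type $(r,m)$, there is one of type $(r,m+1)$.
\end{lemma}
\begin{proof}
Let $(f,w)$ have type $(r,m)$. After a translation, $f(0)w(0)\ne0$. Put
$N=rh+m+1$. Let $\varphi,v$ be variable monic polynomials with the degrees of
$f,w$, let $c$ be a further variable, and put
\[
 F=(x^2-\varepsilon)\varphi,\qquad W=(x-c)v.
\]
By \eqref{eq:degree}, $U(WF^h)$ has degree at most $N$. Moreover
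\begin{equation}\label{eq:node}
 U(WF^h)\equiv X\,U(v\varphi^h)-c\,U(x^{p-1}v\varphi^h)\pmod\varepsilon.
\end{equation}
This vanishes at the point $z=(f,w,0,0)$ with coordinates
$(\varphi,v,c,\varepsilon)$. By Corollary~\ref{cor:submersion}, the partial
derivatives in the coefficients of $\varphi$ and $v$ span $X\,k[X]_{<N}$ at $z$.
The partial derivative in $c$ has constant term $-w(0)f(0)^h\ne0$. Thus the
scheme $Z$ defined by $U(WF^h)=0$ is smooth over the $\varepsilon$-line at $z$.

The constant term of \eqref{eq:node} shows that $c$ is divisible by
$\varepsilon$ in the local ring of $Z$ at $z$. Hence, near $z$, the function
$c^2-\varepsilon$ is $\varepsilon$ times a unit. Also, near $z$, the polynomial
$\varphi$ is separable and coprime to $(x^2-\varepsilon)(x-c)v$, and $v$ is
coprime to $x^2-\varepsilon$. At a nearby point of $Z$ with $\varepsilon\ne0$,
the polynomial $F$ is therefore separable and coprime to $W$. The pair $(F,W)$
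has type $(r,m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Write a supersingular elliptic curve over $k$ as $y^2=f(x)$, with $f$ a monic
separable quartic. By \eqref{eq:a-number}, $(f,1)$ has type $(0,0)$. Apply
Lemma~\ref{lem:insert-p} $r$ times and then Lemma~\ref{lem:insert-2} $m$ times.
\end{proof}

\section{The Hasse--Witt determinant as a Wronskian}\label{sec:wronskian}
Let $f\in k[x]$ be separable of degree $2g$ or $2g+1$, and put
\[
 D_f(t)=\det M_{(x-t)f}\in k[t].
\]
Its degree is at most $gh$. By Proposition~\ref{prop:kernel},
\begin{equation}\label{eq:nonzero}
 D_f\ne0\quad\Longleftrightarrow\quad E_{g-h-1}(f)=0.
\end{equation}

\begin{theorem}[Multiplicity of a non-ordinary member]\label{thm:mult}
Assume that $D_f\ne0$, and let $b\in k$ satisfy $f(b)\ne0$. Let
$2n_1<\dots<2n_a$ be the orders, at the point above $b$, of the nonzero exact
holomorphic differentials on $y^2=(x-b)f(x)$. Then $n_i<h$ for every $i$, and
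\[
 \ord_bD_f=\sum_{i=1}^a(2n_i+1).
\]
\end{theorem}
Here $a$ is the $a$-number of the curve. In particular, the multiplicity is at
least $a^2$ and has the parity of $a$.

\subsection{The Wronskian identity and multiplicities}

\begin{proposition}[Wronskian identity]\label{prop:wronskian}
If $D_f\ne0$, then $V=E_{g+h}(f)$ has dimension $h$, and $D_f(t)$ is a nonzero
constant multiple of $\Wr(V)(t)$.
\end{proposition}
\begin{proof}
Consider the map of free $k[t]$-modules of rank $g+h$
\[
 \begin{aligned}
 \Phi:k[t][x]_{<g+h}&\longrightarrow k[t][X]_{<g}\oplus k[t]^h,\\
 w&\longmapsto\bigl(U(wf^h);\ w(t),(\partial w)(t),\dots,
 (\partial^{h-1}w)(t)\bigr).
 \end{aligned}
\]
The polynomials $(x-t)^i$ for $i<h$ and $(x-t)^hx^j$ for $j<g$ form a basis of
the source. In this basis $\Phi$ is block triangular, with diagonal blocks
$\operatorname{diag}(i!)_{i<h}$ and $M_{(x-t)f}$. So $\det\Phi$ is a nonzero
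constant multiple of $D_f$.

Since $D_f\ne0$, the $k$-linear map $w\mapsto U(wf^h)$ from $k[x]_{<g+h}$ to
$k[X]_{<g}$ is surjective. Its kernel $V$ has dimension $h$. Extend a basis of
$V$ to a basis of $k[x]_{<g+h}$. Then $\Phi$ is again block triangular. One
diagonal block is constant and invertible, and the other has determinant
$\Wr(V)(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $I$ be the set of orders at $b$ of the nonzero elements of $V$. It has $h$
elements. By \eqref{eq:order-p-1}, $p-1\notin I$. If $(x-b)^p$ divides $w\in V$,
then $w/(x-b)^p\in E_{g-h-1}(f)$, so $w=0$ by \eqref{eq:nonzero}. Thus
$I\subset\{0,\dots,p-2\}$.

This interval is the disjoint union of the $h$ pairs $\{h-1-n,h+n\}$ with
$0\le n<h$. By Lemma~\ref{lem:orders}, $I$ contains at most one element of each
pair, and hence exactly one. By \eqref{eq:up}, the elements of $I$ that are at
least $h$ are $h+n_1,\dots,h+n_a$. In particular $n_i<h$, and $I$ is obtained
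from $\{0,\dots,h-1\}$ by replacing each $h-1-n_i$ with $h+n_i$.
Proposition~\ref{prop:wronskian} and Lemma~\ref{lem:wronskian} give
\[
 \ord_bD_f=\sum_{m\in I}m-\binom h2=\sum_{i=1}^a(2n_i+1).\qedhere
\]
\end{proof}

\subsection{The non-ordinary divisor and simplicity of the roots}
Let $\Delta(\lambda_1,\dots,\lambda_{2g+1})$ be the Hasse--Witt determinant of
$\prod_i(x-\lambda_i)$.

\begin{corollary}[Smooth points of the non-ordinary divisor]\label{cor:smooth}
At a zero of $\Delta$ with distinct coordinates, the differential $d\Delta$ is
nonzero if and only if the corresponding curve has $a$-number one.
\end{corollary}
\begin{proof}
The differential of the determinant vanishes at matrices of corank at least
two. Suppose that the kernel is spanned by one polynomial $u$. Since $\deg u<g$,
there is an index $i$ with $u(\lambda_i)\ne0$. Put
$f=\prod_{j\ne i}(x-\lambda_j)$. Equation~\eqref{eq:down} gives
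$E_{g-h-1}(f)=0$, so $D_f\ne0$. By Theorem~\ref{thm:mult}, $\lambda_i$ is a
simple root of $D_f$. Thus $\partial\Delta/\partial\lambda_i\ne0$ at the given
point.
\end{proof}

For the rest of this section, let $\lambda_1,\dots,\lambda_{2g}$ be
indeterminates, let $\Omega$ be an algebraic closure of
$k(\lambda_1,\dots,\lambda_{2g})$, and put $f=\prod_{i=1}^{2g}(x-\lambda_i)$.
The preceding results apply with $\Omega$ in place of $k$. The next lemma is due
to Glass and Pries \cite[\S4]{GP}; we include a short proof.

\begin{lemma}[Degree and boundary values]\label{lem:degree}
The polynomial $D_f$ has degree $gh$, and $D_f(\lambda_i)\ne0$ for every $i$.
\end{lemma}
\begin{proof}
Put $f_i=f/(x-\lambda_i)$. Then $E_{g-1}(f)=E_{g-1}(f_i)=0$. This is trivial for
$g=1$, and otherwise it follows from Proposition~\ref{prop:kernel} in genus
$g-1$, with all roots moving.

The coefficient of $t^{gh}$ in $D_f$ is $\pm\det M_f$. If $\deg u=g-1$, then
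$uf^h$ has degree $gp-1$, and $U(uf^h)\ne0$. Hence $E_g(f)=E_{g-1}(f)=0$, and
the coefficient is nonzero.

Suppose that $U\bigl(u(x-\lambda_i)^{p-1}f_i^h\bigr)=0$ with $\deg u<g$. By
\eqref{eq:order-p-1}, $u=(x-\lambda_i)u_1$ for a polynomial $u_1$. By
\eqref{eq:U}, $u_1\in E_{g-1}(f_i)=0$. So $D_f(\lambda_i)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:degree} and specialization, it suffices to prove that every
root $\mu\in\Omega$ of $D_f$ is simple. The point
$z=(\lambda_1,\dots,\lambda_{2g},\mu)$ has distinct coordinates. It is a generic
point of the zero locus of an irreducible factor $\Pi$ of $\Delta$.

For $g\ge2$, the curves of $p$-rank at most $g-2$ have codimension two in the
moduli space of hyperelliptic curves of genus $g$ \cite[\S2]{GP}. The map from
the space of distinct $(2g+1)$-tuples to this moduli space has two-dimensional
fibers, so the same codimension bound holds for tuples. A curve with $a$-number
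at least two has $p$-rank at most $g-2$. Hence the curve at $z$ has $a$-number
one. This is also true for $g=1$.

By Corollary~\ref{cor:smooth}, $\Pi^2$ does not divide $\Delta$. The multiplicity
of $\mu$ as a root of $D_f$ is therefore its multiplicity as a root of
$\Pi(\lambda_1,\dots,\lambda_{2g},t)$. By Gauss's lemma, this polynomial is
irreducible over $k(\lambda_1,\dots,\lambda_{2g})$, so the multiplicity is a
power of $p$. By Theorem~\ref{thm:mult}, it equals $2n_1+1\le p-2$. It must
be one.
\end{proof}

\section{Covers of arbitrary degree}\label{sec:covers}
Let $Y_0$ be a smooth projective connected curve over $k$. Let $L$ be a
separable closure of its function field, and let $t\in Y_0(L)$ be the generic
point. Let $\pi:Y\to Y_{0,L}$ be a tamely ramified cover of degree $n\ge2$, with
$Y$ smooth, projective and geometrically connected of genus $g$. Assume that
\begin{enumerate}
\item every branch point other than $t$ belongs to $Y_0(k)$;
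\item above $t$ there is exactly one ramification point $P$, and its index is
two;
\item the monodromy group is the symmetric group $S_n$.
\end{enumerate}
This is the situation obtained from a tame cover over $k$ with symmetric
monodromy by moving one simple branch point.

\begin{theorem}[Moving a simple branch point]\label{thm:covers}
Assume that $p\ge(n-1)(4g+2n-4)$, or that $n=2$ and $p\ge2g-1$. Then
$a(Y)=a(Y_0)$. In particular, $Y$ is ordinary if $Y_0$ is ordinary.
\end{theorem}

\subsection{Residues and differentiation in the parameter}
The following consequence of the residue theorem takes the place of
Lemma~\ref{lem:orders}.

\begin{lemma}[Exact differentials with one double pole]\label{lem:residue}
Let $\omega,\eta$ be exact differentials on a smooth projective connected curve
over an algebraically closed field of characteristic $p$. Suppose that $\omega$
is holomorphic and that $\eta$ has a double pole at $P$ and no other pole. Then
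$\omega$ vanishes at $P$.
\end{lemma}
\begin{proof}
Write $\omega=d\phi$. At a point $Q$ with local parameter $z$, we can write
$\phi=\phi_Q+c_Q$, where $\phi_Q$ is a power series without constant term and
$c_Q$ is a Laurent series in $z^p$. The differential $c_Q\eta$ is exact, so its
residue is zero. Therefore
\[
 0=\sum_Q\Res_Q(\phi\eta)=\sum_Q\Res_Q(\phi_Q\eta)=\Res_P(\phi_P\eta).
\]
The last residue would be nonzero if $\phi_P$ had a simple zero.
\end{proof}

Choose a separating element $x\in k(Y_0)$, and put $s=x(t)\in L$. Since $t$ is
generic, $x-s$ is a local parameter at $t$. The completion of $L(Y)$ at $P$ is
$L((z))$ with $z^2=x-s$. For a differential $\omega=\sum_ja_jz^j\,dz$, put
\[
 \omega^{\mathrm{ev}}=\sum_{j\text{ even}}a_jz^j\,dz.
\]

\begin{lemma}[Vanishing at the moving point]\label{lem:even}
If $\omega$ is an exact holomorphic differential on $Y$, then
$\omega^{\mathrm{ev}}$ vanishes to order at least $p+1$.
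\end{lemma}
\begin{proof}
Let $\delta$ be the derivation $d/ds$ of $L$. Extend it to the function field of
$Y_{0,L}$ by letting it kill the functions defined over $k$, and then to the
separable extension $L(Y)$. Put $\delta(\phi\,dx)=\delta(\phi)\,dx$. The same
formula then holds with $dx$ replaced by any differential on $Y_0$ defined over
$k$. The derivations $\delta$ and $d/dx$ commute, so $\delta$ preserves exact
differentials.

It also preserves regularity away from $P$. Where $\pi$ is \'etale, this holds
because derivations extend to \'etale algebras. Above a branch point in
$Y_0(k)$, tameness provides a local parameter that is a root of a parameter
defined over $k$, and $\delta$ acts on expansions in it coefficientwise. At $P$,
one has $\delta z=-1/(2z)$ and $dz=dx/(2z)$, so
\begin{equation}\label{eq:delta}
 \delta\Bigl(\sum_ja_jz^j\,dz\Bigr)
 =\sum_j\delta(a_j)z^j\,dz-\sum_j\frac{j-1}2a_jz^{j-2}\,dz.
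\end{equation}

Suppose that $\omega^{\mathrm{ev}}$ has order $2i\le p-1$. If $i>0$, then
\eqref{eq:delta} shows that $\delta\omega$ is holomorphic and that its even part
has order $2i-2$. Repeating this, we may assume that $i=0$. Then $\omega$ does
not vanish at $P$, whereas $\delta\omega$ is exact with a double pole at $P$ and
no other pole. This contradicts Lemma~\ref{lem:residue}.
\end{proof}

\subsection{Descent of exact differentials}
\begin{proof}[Proof of Theorem~\ref{thm:covers}]
A differential $\phi\,dx$ is exact if and only if $(d/dx)^{p-1}\phi=0$. This
condition is $L$-linear, so the conclusion of Lemma~\ref{lem:even} remains true
over an algebraic closure of $L$. We work over that field.

By (3), the fiber product of $Y$ with itself over $Y_0$ has exactly one
irreducible component other than the diagonal. Let $Z$ be its normalization,
with projections $q_1,q_2$ to $Y$ of degree $n-1$. Let $R$ be the ramification
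divisor of $\pi$; its degree is at most $2g-2+2n$. By tameness, the ramification
index of $q_1$ at a point $Q$ is at most that of $\pi$ at $q_2(Q)$. So the
ramification divisor of $q_1$ is at most $q_2^*R$, and
\[
 2g(Z)-2\le(n-1)(2g-2+\deg R)\le(n-1)(4g+2n-4).
\]
If $n=2$, then $Z\simeq Y$. Under either hypothesis, $2g(Z)-2<p+1$.

Let $\omega$ be exact and holomorphic on $Y$. Along the branch $(z,-z)$ of $Z$
above $(P,P)$, the holomorphic differential $q_1^*\omega-q_2^*\omega$ equals
$2\omega^{\mathrm{ev}}$. By Lemma~\ref{lem:even} it has a zero of order greater
than $2g(Z)-2$, so it is zero. All conjugates of the function $\omega/dx$ over
the base therefore coincide, and $\omega=\pi^*\eta$ for a rational differential
$\eta$. The criterion at the start of the proof shows that $\eta$ is exact. At a
point of ramification index $e$, one has $\ord\omega=e(\ord\eta+1)-1$, so $\eta$
is holomorphic. Thus $\pi^*$ is an isomorphism between the spaces of exact
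holomorphic differentials.
\end{proof}

\section{Completion of the branch point problem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonzero holomorphic differential on $C_B$ has $2g-2$ zeros. If
$2g\le r(p+1)$, Theorem~\ref{thm:generic} therefore gives $a(B,S)=0$.

Suppose that $2g>r(p+1)$. Then $m=g-1-r(h+1)$ is nonnegative. By
Theorem~\ref{thm:pairs}, there is a pair $(f,w)$ of type $(r,m)$. Here
$\deg f=2g+2-r$ and $0\ne w\in E_{g-r(h+1)}(f)$. Let $S\subset k$ consist of $r$
points that are not roots of $f$, and let $B$ be its union with the set of
roots. Equation~\eqref{eq:generic} gives $a(B,S)>0$. This proves (a).

Suppose that $g>rp$, and let $(F,w)$ be a pair of type $(2r,g-1-rp)$. Then
$\deg F=2g+2$. Let $B$ be the set of roots of $F$. For any $S\subset B$ with $r$
elements, the differential
\[
 w(x)\prod_{b\in S}(x-b)^p\,\frac{dx}y
\]
is exact, and it is holomorphic because its polynomial factor has degree $g-1$.
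It vanishes to order at least $2p$ at every $P_b$ with $b\in S$.
Theorem~\ref{thm:generic} gives $a(B,S)>0$, which proves (b).
\end{proof}

\begin{remark}[Explicit examples]
Let $p\equiv3\pmod4$. Then $4j\not\equiv-1\pmod p$ for $0\le j\le h$, so
$(x^{rp+4}+1,1)$ has type $(r,0)$. Thus no smooth member of the family
\[
 y^2=(x^{p+4}+1)(x-t)
\]
of genus $(p+3)/2$ is ordinary. The curve $y^2=x^{2p+4}+1$ of genus $p+1$ cannot
be made ordinary by moving any one of its branch points.
\end{remark}

It remains to justify the statement in the introduction about choosing the
moving point.

\begin{proposition}[Choice of the moving point]\label{prop:choice}
Let $g\le p$ and $a=a(C_B)$. Then $a\le h$, and the number of $b\in B$ with
$a(B,\{b\})>0$ is at most
\[
 \frac{a(g-a)}{h+2-a}.
\]
If also $g\le16$, then $a(B,\{b\})=0$ for some $b\in B$.
\end{proposition}
\begin{proof}
We may assume that $a>0$ and $\infty\notin B$. Put $F=\prod_{b\in B}(x-b)$ and
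$K=E_g(F)$. The elements of $K$ have degree less than $p$.

Fix $b_0\in B$. By \eqref{eq:up}, $(x-b_0)^hK\subset E_{g+h}(F/(x-b_0))$. For an
indeterminate $t$, the nonzero elements of $(x-b_0)^hK\otimes_kk(t)$ have order
less than $p$ at $x=t$. By Lemma~\ref{lem:moving}, they have order less than $h$.
Since $a$ distinct orders occur, $a\le h$.

If $a(B,\{b\})>0$, Theorem~\ref{thm:generic} gives a nonzero element of $K$ of
order at least $h+1$ at $b$. By Lemma~\ref{lem:wronskian}, $\Wr(K)$ then vanishes
at $b$ to order at least $h+2-a$. The same lemma shows that $\Wr(K)$ is nonzero
of degree at most $a(g-a)$. This proves the bound. The bound is at most $g^2/8$,
which is less than $2g+2$ for $g\le16$.
\end{proof}

\appendix
\section{Wronskians in positive characteristic}\label{app:wronskian}
For a subspace $V\subset k[x]$ with basis $w_1,\dots,w_a$, put
\[
 \Wr(V)=\det(\partial^{i-1}w_j)_{1\le i,j\le a}.
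\]
A change of basis multiplies this polynomial by a nonzero constant. The
following lemma is standard.

\begin{lemma}[Order and degree of a Wronskian]\label{lem:wronskian}
Let $V\subset k[x]_{<n}$ have dimension $a$, and let $m_1<\dots<m_a$ be the
orders of its nonzero elements at $b\in k$. If $m_a<p$, then $\Wr(V)\ne0$ and
\[
 \ord_b\Wr(V)=\sum_{j=1}^a(m_j-j+1),\qquad\deg\Wr(V)\le a(n-a).
\]
\end{lemma}
\begin{proof}
Choose a basis with $w_j=(x-b)^{m_j}+\cdots$. Every term in the determinant has
order at least $\sum_j(m_j-j+1)$ at $b$. The coefficient of this power of
$x-b$ is
\[
 \det\bigl(m_j(m_j-1)\cdots(m_j-i+2)\bigr)_{i,j}=\prod_{i<j}(m_j-m_i),
\]
which is nonzero in $k$. For the degree, choose a basis whose elements have
distinct degrees $d_1<\dots<d_a<n$. Every term then has degree at most
$\sum_j(d_j-j+1)\le a(n-a)$.
\end{proof}

\end{document}
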